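# Invertible field theory with higher-group symmetry: Lattice Lagrangians and finite coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invertible field theories are described either algebraically, by lattice Lagrangians, or topologically, by bordism invariants. Extended group cohomology matches the algebraic description with ordinary cohomology, for bosonic higher-form symmetries with trivial higher-group structure. We compare it with the full bordism classification. We allow any dimension, any discrete higher group, bosons or fermions, time reversal, gravitational couplings, and Lagrangians of any finite range. We prove that an invertible theory on piecewise-linear spacetimes has a lattice Lagrangian if and only if its partition function is multiplicative under finite coverings. Cyclic coverings of prime order suffice as a test. We also determine the least number of copies that gives every oriented bosonic theory a Lagrangian. The proof shows that the kernel of the Hurewicz map in piecewise-linear bordism is the image of the Kahn–Priddy transfer.

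## 1 Introduction

A lattice Lagrangian writes a partition function as a product of phases, one for each simplex of spacetime. This paper determines which invertible field theories can be written in that way.

### Cochains and bordism invariants

Dijkgraaf and Witten built lattice Lagrangians from group cocycles [1]. Chen extended their construction to a sequence $G=(G_1,G_2,\dots)$ of higher-form symmetries with trivial higher-group structure [2]. His main theorem identifies these Lagrangians, modulo coboundaries, with $H^n(\prod_k K(G_k,k);U(1))$.

The topological approach classifies unitary invertible topological theories, up to an Euler term, by characters of a bordism group [3,4]. It sees fermions, time reversal and gravitational couplings, and it contains theories beyond ordinary cohomology. Ref. [2] leaves open how much of it the algebraic approach can reach. It speculates that cochains capture every theory that is nontrivial on a suitable mapping torus.

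### Earlier work on local formulae

Wen proposed actions given by characteristic numbers of the gauge and tangent bundles together [5]. Levitt and Rourke proved that characteristic classes have local formulae on ordered triangulations [6]. Gaifullin classified the rational local formulae that use no ordering [7].

Del Zotto, Gadde and Putrov recently treated local formulae with general coefficients, on colored triangulations without gauge fields [8]. On smooth manifolds their formulae detect exactly the bordism group modulo torsion. Saito, Tachikawa and Zhang analyzed bosonic theories beyond cohomology in the continuum [9], including a theory of order nine studied earlier by Yang and Cheng [10].

None of these works decides which bordism invariants with gauge fields have a lattice Lagrangian. There is an elementary necessary condition. A $d$-fold covering contains $d$ copies of every small patch of its base, so a local action is multiplied by $d$. We prove that this is the only obstruction.

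### 1.1 Convention and summary

Manifolds are piecewise-linear (PL), since a triangulation records a PL structure. Spacetime has dimension $n\ge1$. Smooth and PL bordism agree for $n\le6$.

**(I)** In Sec. 2 we define lattice backgrounds and finite-range Lagrangians for all the symmetry types above.

**(II)** In Sec. 3 we prove the covering criterion, Theorem 3.1. The new ingredient is Theorem 3.7, which computes the kernel of the Hurewicz map.

**(III)** In Sec. 4 we find how many copies of a theory are needed to obtain a Lagrangian, and we make the criterion explicit in low dimensions.

## 2 Invertible field theory: Finite-range Lagrangians

### 2.1 Symmetry type

A discrete higher group is specified by its classifying space, a connected Kan complex $X$ with arbitrary Postnikov classes. A flat gauge field on an ordered simplicial complex is a simplicial map to $X$. The construction of [2] is a particular model for $X=\prod_kK(G_k,k)$.

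Let $BPL$ be the singular complex of the classifying space for stable PL bundles. Fix cocycles $w_1,w_2$ representing its first two Stiefel–Whitney classes.

**Definition 2.1.** Choose cocycles $\omega_i\in Z^i(X;\mathbb Z_2)$ for $i=1,2$. A *symmetry type* is the principal Kan fibration $B\to X\times BPL$ that trivializes

- $w_1+\omega_1$, in the *bosonic* case;
- both $w_1+\omega_1$ and $w_2+\omega_2$, in the *fermionic* case.

A $B$-structure on a manifold is a lift of its stable tangent bundle to $B$.

The class $\omega_1$ describes time reversal, and $\omega_2$ describes the extension by fermion parity. Oriented, unoriented, Spin and Pin$^\pm$ structures are special cases. We call the bosonic type with $\omega_1=0$ *oriented*. Its total space is equivalent to $X\times BSPL$.

**Definition 2.2.** Let $\Omega_n^B$ be the bordism group of closed PL $n$-manifolds with $B$-structure. An *invertible theory* is a homomorphism $Z:\Omega^B_n\to U(1)$.

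Write $\mathbb Z^w$ and $U(1)^w$ for coefficients twisted by $w_1$. Pushing forward the fundamental class defines the Hurewicz map
$$h:\Omega_n^B\longrightarrow H_n(B;\mathbb Z^w).\tag{2.1}$$
Since $U(1)$ is divisible,
$$H^n(B;U(1)^w)=\operatorname{Hom}\bigl(H_n(B;\mathbb Z^w),U(1)\bigr).\tag{2.2}$$
A theory of the form $Z=c\circ h$, with $c$ in this group, is called a *characteristic number*.

### 2.2 Discrete formulation

A *lattice* is a closed combinatorial $n$-manifold $K$ with a total order on its vertices. For a simplex $\sigma$, put $N_0(\sigma)=\sigma$, and let $N_{r+1}(\sigma)$ be the union of the closed simplices that meet $N_r(\sigma)$.

We first encode the tangent bundle locally. The following construction is due in substance to Levitt and Rourke [6].

**Lemma 2.3.** *One can choose, for all lattices $K$, bundle maps from the stable tangent bundle to the universal bundle with the following property. The restriction to a simplex $\sigma$ depends only on the ordered stars of the vertices of $\sigma$.*

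*Proof.* For a simplex $\beta$, let $D(\beta)$ be its dual cell in the barycentric subdivision. It lies in the open star of $\beta$. The tangent microbundle over $D(\beta)$ is therefore determined by the pair $(\operatorname{st}\beta,\beta)$. The boundary of $D(\beta)$ is the union of the cells $D(\beta')$ with $\beta'\supsetneq\beta$, and $\operatorname{st}\beta'\subset\operatorname{st}\beta$.

Induct on $\dim D(\beta)$. Take one representative of each isomorphism class of ordered pairs $(\operatorname{st}\beta,\beta)$. A bundle map has already been chosen over $\partial D(\beta)$, and universality lets us extend it over $D(\beta)$. An ordered complex has no nontrivial automorphism, so this choice transports unambiguously to every occurrence of the pair.

The choices glue over any $K$. Finally, $\sigma$ is covered by the cells $D(v)$ with $v\in\sigma$. ∎

Fix such a choice. Each ordered simplex of $K$ now gives a singular simplex of the classifying space, so we have a simplicial map $t_K:K\to BPL$.

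**Definition 2.4.** A *background* on $K$ is a simplicial lift $A:K\to B$ of $t_K$.

Concretely, a background contains a flat gauge field $a:K\to X$ and a $\mathbb Z_2$-valued 0-cochain $\epsilon$ with
$$\delta\epsilon=t_K^*w_1+a^*\omega_1 .$$
In the fermionic case it also contains a 1-cochain $\eta$ with
$$\delta\eta=t_K^*w_2+a^*\omega_2 .$$
This is the usual form of a combinatorial spin structure; compare [11]. Since $B\to BPL$ is a Kan fibration, every $B$-structure on $|K|$ is represented by a background.

**Definition 2.5.** A *Lagrangian of range $r$* assigns an element $\mathcal L(\sigma)\in\mathbb R/2\pi\mathbb Z$ to each $n$-simplex of a lattice with background. The value depends only on the isomorphism class of $N_r(\sigma)$, with $\sigma$ marked, together with its order and its background. We say that $\mathcal L$ is a *Lagrangian for $Z$* if
$$Z(K,A)=\exp\Bigl(i\sum_\sigma\mathcal L(\sigma)\Bigr)\tag{2.3}$$
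for all lattices and backgrounds.

No cocycle condition is imposed on $\mathcal L$. It may depend on the geometry of the triangulation in any way within its range.

### 2.3 Two consequences of locality

**Lemma 2.6.** *Every characteristic number has a Lagrangian of range one.*

*Proof.* Represent the class by a twisted cocycle $c$ on $B$. The fundamental cycle of $K$ is $\sum_\sigma\sigma\otimes o_\sigma$, where $o_\sigma$ is the orientation defined by the vertex order. Set
$$e^{i\mathcal L(\sigma)}=\langle c,A_*(\sigma\otimes o_\sigma)\rangle .$$
The transport of $o_\sigma$ to $\mathbb Z^w$ uses only the bundle map over $\sigma$. By Lemma 2.3, this is determined by $N_1(\sigma)$. The product over $\sigma$ equals $c(h(K,A))$. ∎

In the oriented case, the Lagrangians of [1,2] are those for which $c$ is pulled back from $X$.

**Lemma 2.7.** *Suppose $Z$ has a Lagrangian of finite range. Let $\pi:\widetilde M\to M$ be a $d$-fold covering, with the pulled-back $B$-structure on $\widetilde M$. Then $Z(\widetilde M)=Z(M)^d$.*

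*Proof.* Let $r\ge1$ bound the range. Choose a lattice $K$ for $M$ so fine that every $N_r(\sigma)$ lies in an evenly covered open set. Lift it to a triangulation $\widetilde K$. Order the vertices of $\widetilde K$ first by their images, breaking ties arbitrarily.

The projection restricts to an ordered isomorphism on every neighborhood $N_r(\widetilde\sigma)$. By Lemma 2.3, $t_{\widetilde K}=t_K\circ\pi$. Hence $A\circ\pi$ is a background representing the pulled-back structure. Each term of (2.3) for $K$ occurs exactly $d$ times for $\widetilde K$. ∎

## 3 Equivalence of locality and multiplicativity

### 3.1 Covering theorem

**Theorem 3.1.** *Fix any symmetry type $B$ and any dimension $n$. For an invertible theory $Z$, the following are equivalent.*

1. *$Z$ has a Lagrangian of finite range.*
2. *$Z(\widetilde M)=Z(M)^d$ for every $d$-fold covering.*
3. *$Z(\widetilde M)=Z(M)^p$ for every principal $\mathbb Z_p$-covering and every prime $p$.*
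4. *$Z$ is a characteristic number.*
5. *$Z$ has a Lagrangian of range one.*

*Proof.* Lemma 2.7 gives (1)⇒(2), and Lemma 2.6 gives (4)⇒(5). The implications (2)⇒(3) and (5)⇒(1) are immediate.

Let $\Gamma_n^B\subset\Omega_n^B$ be generated by the *covering defects* $[\widetilde M]-p[M]$ of principal $\mathbb Z_p$-coverings, for all primes $p$. Condition (3) says that $Z$ is trivial on $\Gamma_n^B$. Theorem 3.7 below shows that $\Gamma_n^B=\ker h$. Thus $Z$ descends to the image of $h$, and it extends to $H_n(B;\mathbb Z^w)$ by divisibility of $U(1)$. By (2.2), this gives (4). ∎

The ratio $Z(\widetilde M)/Z(M)^p$ is itself an invertible theory, with an extra 0-form symmetry $\mathbb Z_p$. The theorem therefore gives an exact sequence
$$H^n(B;U(1)^w)\longrightarrow\operatorname{Hom}(\Omega_n^B,U(1))\longrightarrow\prod_p\operatorname{Hom}\bigl(\Omega_n^B(B\mathbb Z_p),U(1)\bigr).\tag{3.1}$$
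The image of the first map consists of the theories with a Lagrangian.

We prove Theorem 3.7 in three steps.

**(I)** We express covering defects through a map of spectra, the transfer.

**(II)** We show that the cofiber of the transfer has a split Hurewicz map after smashing with a suitable bordism spectrum.

**(III)** We carry this splitting over to an arbitrary symmetry type.

Fix a prime $p$ and put $q=2p-2$. In these steps, spectra are localized at $p$ and cohomology has coefficients in $\mathbb F_p$. We write $\mathbb S$ for the sphere spectrum, $H$ for $H\mathbb Z_{(p)}$, and $\mathcal A$ for the Steenrod algebra. The Milnor primitives are $Q_0=\beta,Q_1,\dots$. An $\mathcal A$-module is *$Q_t$-acyclic* if $\ker Q_t=\operatorname{im}Q_t$.

### 3.2 Step I: Coverings and the transfer

Let $E$ be the Thom spectrum of the negative of the stable bundle over $B$. PL transversality gives $(\Omega_n^B)_{(p)}=\pi_nE$; see [12]. Under the Thom isomorphism, $h$ is induced by $E\to H\wedge E$.

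Let $P=\Sigma^\infty B\Sigma_p$. The universal $p$-fold covering has a stable transfer $\Sigma^\infty(B\Sigma_p)_+\to\mathbb S$. Restrict it to the reduced summand and take the cofiber:
$$P\xrightarrow{\ t\ }\mathbb S\longrightarrow C.\tag{3.2}$$

**Lemma 3.2.** *The image of $t_*:\pi_n(E\wedge P)\to\pi_nE$ lies in $(\Gamma_n^B)_{(p)}$.*

*Proof.* The index of $\mathbb Z_p$ in $\Sigma_p$ is prime to $p$. Hence $\Sigma^\infty B\mathbb Z_p\to P$ has a section, and we may use classes coming from $B\mathbb Z_p$.

Such a class is represented by a $B$-manifold $M$ with a principal $\mathbb Z_p$-covering. It is reduced when $[M]=0$. The transfer is the Pontryagin–Thom map of the covering, so it sends this class to $[\widetilde M]=[\widetilde M]-p[M]$. ∎

We use the following consequence of the Kahn–Priddy theorem [13]. The restriction of $t$ to the bottom cell $S^{q-1}$ is $\eta$ for $p=2$, and a unit multiple of $\alpha_1$ for odd $p$. It is therefore detected by $\mathcal P^1$, which means $Sq^2$ when $p=2$.

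**Lemma 3.3.** *$H^*C$ is $Q_1$-acyclic.*

*Proof.* For odd $p$, write $H^*B\mathbb Z_p=\Lambda[u]\otimes\mathbb F_p[x]$, with $\beta u=x$ and $Q_1u=x^p$. Then $H^*P$ has basis
$$ux^{i(p-1)-1},\quad x^{i(p-1)},\qquad i\ge1.$$
For $p=2$, use instead the basis $x^{2i-1},x^{2i}$ of the reduced cohomology of $\mathbb{RP}^\infty$.

In either case, $H^*C$ has a basis consisting of the bottom class $\iota$ and suspended classes $e_i,f_i$, of degrees $qi$ and $qi+1$. They satisfy
$$\beta e_i=\pm f_i,\qquad Q_1e_i=\pm f_{i+1},\qquad Q_1f_i=0 .$$
We have $\beta\iota=0$ because $H^1C=0$. We also have $\mathcal P^1\iota=\lambda e_1$ with $\lambda\ne0$. Therefore
$$Q_1\iota=\pm\beta\mathcal P^1\iota=\pm\lambda f_1 .$$
Thus $Q_1$ maps the span of $\iota,e_1,e_2,\dots$ isomorphically onto the span of $f_1,f_2,\dots$. ∎

### 3.3 Step II: Splitting the Hurewicz map

Define
$$R=\begin{cases}MSpin,&p=2,\\ MSPL,&p\text{ odd}.\end{cases}$$
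Let $\overline H$ be the cofiber of $\mathbb S\to H$. We shall use the following published results.

**(a)** *Tsuchiya* [14, Theorem 4-1]. For odd $p$, let $U\in H^0MSPL$ be the Thom class. The kernel of $\mathcal A\to H^*MSPL$, $a\mapsto aU$, is the left ideal generated by $Q_0$ and $Q_1$.

**(b)** *Anderson–Brown–Peterson* [15]. At $p=2$, one has $H^*MSpin\cong\mathcal A\otimes_{\mathcal A(1)}N$ for a bounded-below module $N$ over $\mathcal A(1)=\langle Sq^1,Sq^2\rangle$.

**(c)** *Adams–Margolis* [16]. A bounded-below $\mathcal A(1)$-module is free if it is $Q_0$-acyclic and $Q_1$-acyclic.

**(d)** *Moore–Peterson* [17]. For odd $p$, a bounded-below $\mathcal A$-module is free if and only if its Margolis homology vanishes for every $Q_t$ and for every Milnor basis element $P_t^s$ with $s<t$.

**(e)** *Milnor–Moore* [18]. A connected module coalgebra over a connected Hopf algebra is a free module if the orbit map of its degree-zero generator is injective.

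**(f)** *Margolis* [19]. If $F$ is bounded below and of finite type, then a map $\Sigma^kH\mathbb F_p\to F$ that vanishes in cohomology is null.

We also use the standard fact that, over a connected Hopf algebra, the tensor product of a bounded-below free module with a bounded-below module is free.

**Lemma 3.4.** *$H^*(\overline H\wedge R\wedge C)$ is a free $\mathcal A$-module.*

*Proof.* The $Q_0$-homology of $H^*H=\mathcal A/\mathcal A\beta$ is $\mathbb F_p$, concentrated in degree zero. Hence $H^*\overline H$ is $Q_0$-acyclic. Each $Q_t$ is primitive, so its homology satisfies the Künneth formula. By Lemma 3.3,
$$V=H^*\overline H\otimes H^*C$$
is both $Q_0$-acyclic and $Q_1$-acyclic. We must show that $H^*R\otimes V$ is free.

Let $p=2$. By (c), $V$ is free over $\mathcal A(1)$. By (b),
$$H^*R\otimes V\cong\mathcal A\otimes_{\mathcal A(1)}(N\otimes V),$$
which is free over $\mathcal A$.

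Now let $p$ be odd. We check the conditions in (d). The factor $V$ takes care of $Q_0$ and $Q_1$.

Let $\mathcal P\subset\mathcal A$ be the Hopf subalgebra of reduced powers. A basis of $\mathcal A$ is obtained by multiplying a basis of $\mathcal P$ on the right by the square-free monomials in the $Q_t$. The left ideal in (a) is spanned by the basis elements that contain $Q_0$ or $Q_1$. Thus $a\mapsto aU$ is injective on $\mathcal P$, and on each exterior algebra $\Lambda[Q_t]$ with $t\ge2$.

Whitney sum makes $H^*R$ a connected module coalgebra. By (e), it is free over each of these Hopf subalgebras. The same is then true of $H^*R\otimes V$.

Freeness over $\Lambda[Q_t]$ gives $Q_t$-acyclicity for $t\ge2$. Freeness over $\mathcal P$ gives vanishing $P_t^s$-homology for $s<t$. Indeed, $\mathcal P$ is a summand of $\mathcal A$ as a left $\mathcal P$-module, and these homologies vanish on $\mathcal A$. Now (d) applies. ∎

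**Theorem 3.5.** *For $F=R\wedge C$, the map $F\to H\wedge F$ has a retraction.*

*Proof.* Consider the cofiber sequence
$$\Sigma^{-1}\overline H\wedge F\xrightarrow{\ \partial\ }F\longrightarrow H\wedge F .$$
The spectrum $\overline H\wedge F$ is bounded below and of finite type, and its cohomology is free by Lemma 3.4. A basis defines a cohomology isomorphism, and hence an equivalence, from it to a wedge of shifts of $H\mathbb F_p$.

The map $H^*(H\wedge F)\to H^*F$ is onto, so $\partial$ vanishes in cohomology. By (f), it is null on each wedge summand. Thus $\partial$ is null, and the sequence splits. ∎

The model for this statement is the known splitting of connective $K$-theory smashed with $C$, due to Mahowald and collaborators at 2 and to Davis at odd primes [20]. At $p=2$, Theorem 3.5 is a variant of that splitting. At odd primes, Tsuchiya's theorem allows PL bordism to play the role of $K$-theory.

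### 3.4 Step III: Arbitrary symmetry type

**Lemma 3.6.** *There is a map $R\wedge E\to E$ whose composite with the unit $E\to R\wedge E$ is homotopic to the identity.*

*Proof.* Let $Y=BSpin$ if $p=2$, and $Y=BSpinPL$ if $p$ is odd. In both cases $Y$ is 2-connected. Its Thom spectrum is $R$, since $BSpinPL\to BSPL$ is an equivalence at odd primes.

Whitney sum defines a map $Y\times B\to X\times BPL$. On $\{*\}\times B$ it lifts to $B$ by the identity. The obstructions to extending this lift lie in
$$H^i(Y\times B,\{*\}\times B;\mathbb Z_2),\qquad i=1,2 .$$
These groups vanish. The resulting map $Y\times B\to B$ covers Whitney sum and restricts to the identity on $B$. Pass to Thom spectra. ∎

**Theorem 3.7.** *For every symmetry type and every $n$,*
$$\ker h=\Gamma_n^B .$$
*At each prime $p$, this subgroup is the image of $t_*:\pi_n(E\wedge P)\to\pi_nE$.*

*Proof.* A $p$-fold covering pushes $[\widetilde M]$ forward to $p[M]$ in homology. Hence $\Gamma_n^B\subset\ker h$. It suffices to prove the reverse inclusion after localization at each prime.

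By Lemma 3.6, $E\wedge C$ is a retract of $F\wedge E$. By Theorem 3.5, the map $F\wedge E\to H\wedge F\wedge E$ has a retraction. Naturality now shows that the Hurewicz map of $E\wedge C$ is injective.

Let $x\in\pi_nE$ satisfy $h(x)=0$. Its image in $\pi_n(E\wedge C)$ has zero Hurewicz image, so it vanishes. The exact sequence of (3.2) gives $x\in\operatorname{im}t_*$. Together with Lemma 3.2, this yields
$$(\ker h)_{(p)}\subset\operatorname{im}t_*\subset(\Gamma_n^B)_{(p)}\subset(\ker h)_{(p)} .$$
All three inclusions are equalities. ∎

This completes the proof of Theorem 3.1.

### 3.5 Remarks

**Bosonic theories.** For a bosonic type, the argument of Lemma 3.6 also works with $Y=BSO$, because only the obstruction in $H^1$ is present. At 2, the unit of $MSO$ factors through $H$, by Wall's splitting [21]. Thus $h$ is injective at 2, and only odd primes need to be tested in Theorem 3.1.

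**The role of the PL structure.** Theorem 3.7 is false for smooth oriented bordism, with $h$ taking values in $H_n(X\times BSO)$.

Work at $p=3$, and let $X$ be a sufficiently high Postnikov truncation of $S^2\cup_3e^3$. This is a finite higher group. Since $BP$ is a summand of $MSO_{(3)}$, the group $\Omega_{18}^{SO}(X)$ has a summand
$$BP_{16}(\mathbb S/3)=\mathbb F_3\{v_1^4,v_2\}.$$
It lies in $\ker h$, because the Hurewicz images of $v_1$ and $v_2$ are divisible by 3.

By the Kahn–Priddy theorem, the reduced transfer of a covering of any degree factors through $t$. The covering defects in this summand therefore come from $BP_{16}(P\wedge\mathbb S/3)$. The groups $BP_*P$ lie in odd degrees, and $BP_{15}P=\mathbb Z_{81}$, as in connective $K$-theory. So $BP_{16}(P\wedge\mathbb S/3)$ has order 3 and cannot map onto a group of order 9.

**The role of the vertex order.** Lemma 2.7 also applies to Lagrangians that see only a branching structure or a coloring. The converse uses the vertex order, through Lemma 2.3. For example, $(-1)^{\int w_2w_3}$ has a Lagrangian in our sense, whereas it has no local formula in the sense of [8].

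## 4 Theories without a Lagrangian

By anomaly inflow, Theorem 3.1 also decides which $(n-1)$-dimensional anomalies can be cancelled by a bulk lattice Lagrangian. We now examine the remaining theories.

### 4.1 Number of copies

**Theorem 4.1.** *Put*
$$N_n=\prod_{p\ \mathrm{odd}}p^{\lfloor(n-1)/(2p-2)\rfloor}.$$
*For every oriented bosonic invertible theory $Z$ in dimension $n$, the theory $Z^{N_n}$ has a Lagrangian. No smaller positive integer works for all discrete symmetries.*

*Proof.* We need the least common exponent of the groups $\ker h$. By Sec. 3.5, only odd primes contribute. Fix one, and put $j=\lfloor(n-1)/q\rfloor$. Here $E=MSPL\wedge X_+$.

*Upper bound.* The skeleton $P^{qj}$ has a filtration with $j$ quotients, each a mod $p$ Moore spectrum. Since $p$ is odd, each quotient is killed by $p$. Hence $p^j$ kills $\pi_n(E\wedge P^{qj})$.

Put $m=q(j+1)-1$, so that $n\le m+1$. In the relevant range, $P/P^{qj}$ is the Moore spectrum $S^m\cup_pe^{m+1}$. Since $\pi_0E=\mathbb Z_{(p)}$ is torsion-free,
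$$\pi_n(E\wedge P/P^{qj})=\begin{cases}0,&n<m,\\ \mathbb Z_p,&n=m,\\ H_1(X)/p,&n=m+1.\end{cases}$$
The generators are represented by the lens space $L^m=S^m/\mathbb Z_p$ and by the products $S^1\times L^m$. They carry the tautological covering of $L^m$, and the $X$ gauge field is pulled back from $S^1$ or is trivial.

Their covering defects vanish, because $S^m$ bounds a ball and $L^m$ bounds a disc bundle over $\mathbb{CP}^{(m-1)/2}$. Thus the whole image of $t_*$ comes from $P^{qj}$. By Theorem 3.7, $p^j$ kills $(\ker h)_{(p)}$.

*Lower bound.* First let $n=2k-1$ and $X=B\mathbb Z_p$. Give $L^n$ its tautological gauge field. Its universal covering bounds, so $p[L^n]\in\ker h$.

Suppose $N$ copies of $L^n$ bound a PL manifold $W$ over $B\mathbb Z_p$. The equivariant signature of the $p$-fold covering of $W$, evaluated at a generator, is $N$ times the $\rho$-invariant of the lens space [22, Chapter 14]. It therefore equals
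$$\pm N\left(\frac{\zeta+1}{\zeta-1}\right)^k,\qquad\zeta=e^{2\pi i/p},$$
and it must be an algebraic integer. Now $\zeta+1$ is a unit, and $(\zeta-1)^{p-1}$ is a unit times $p$. Hence $N$ is divisible by
$$p^{\lceil k/(p-1)\rceil}=p^{j+1}.$$
So the order of $p[L^n]$ is divisible by $p^j$.

For even $n$, use $S^1\times L^{n-1}$ over $X=S^1\times B\mathbb Z_p$. Taking the product with this circle is split injective in bordism, and $\lfloor(n-2)/q\rfloor=j$.

In both cases, a $U(1)$-valued character detects the full order of the element of $\ker h$. If its $N$-th power has a Lagrangian, then $p^j$ divides $N$. ∎

### 4.2 Low-dimensional illustration

#### 4.2.1 Bosonic theories

**Corollary 4.2.** *Let $Z$ be an oriented bosonic theory with any discrete higher-group symmetry.*

1. *If $n\le4$, then $Z$ has a Lagrangian.*
2. *If $5\le n\le7$, then $Z$ has a Lagrangian if and only if*
$$Z(\Sigma\times\mathbb{CP}^2)=1$$
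*for every closed oriented $(n-4)$-manifold $\Sigma\to X$ whose class in $H_{n-4}(X)$ is killed by 3. The gauge field on the product is pulled back from $\Sigma$.*

*Proof.* We have $N_n=1$ for $n\le4$, and $N_n=3$ for $5\le n\le7$. It remains to compute $\ker h$ at the prime 3.

Through degree 7, the only nonzero 3-local oriented PL bordism groups occur in degrees 0 and 4. They are generated by the point and $\mathbb{CP}^2$ [12]. An element of $\ker h$ vanishes in $H_n(X)$. The Atiyah–Hirzebruch spectral sequence therefore writes it as $\nu\times[\mathbb{CP}^2]$, with $\nu\in H_{n-4}(X)_{(3)}$. Every homology class of degree at most three is represented by a manifold.

The group $H_4(BSPL)_{(3)}$ is free of rank one. The class $h(\mathbb{CP}^2)$ is three times a generator, since $p_1(\mathbb{CP}^2)=3$. By the Künneth theorem, $\nu\times h(\mathbb{CP}^2)$ vanishes exactly when $3\nu=0$. ∎

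Take $n=5$ and $X=B\mathbb Z_3$. There is a theory of order nine with $Z(L^5)=e^{2\pi i/9}$ [9,10]. Since
$$Z(S^5)=1\ne Z(L^5)^3,$$
it has no Lagrangian of any finite range. Corollary 4.2 then shows that it is nontrivial on $S^1\times\mathbb{CP}^2$, which is a mapping torus.

The mapping-torus speculation of [2], read as a statement about $U(1)$-valued Lagrangians, therefore fails already for bosons. It fails even if the Lagrangian may use the local geometry of the lattice. In five dimensions, it is precisely these mapping tori that detect the absence of a Lagrangian.

#### 4.2.2 Fermionic theories

The following bordism groups are generated by projective spaces [3].

| Type | Dimension | Group | Generator | Nontrivial theory with a Lagrangian |
|---|---|---|---|---|
| Pin$^-$ | 2 | $\mathbb Z_8$ | $\mathbb{RP}^2$ | $(-1)^{\int w_1^2}$ |
| Spin $\times\,\mathbb Z_2$ | 3 | $\mathbb Z_8$ | $\mathbb{RP}^3$ | $(-1)^{\int a^3}$ |
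| Pin$^+$ | 4 | $\mathbb Z_{16}$ | $\mathbb{RP}^4$ | $(-1)^{\int w_1^4}$ |

In each case the double covering is a bounding sphere. A Lagrangian therefore requires $Z(\mathbb{RP}^n)^2=1$, which leaves only the trivial theory and the one in the last column. For the other theories, no finite-range function of the gauge field, the triangulation and the combinatorial spin structure gives the action.

## 5 Outlook

### Computation

The Lagrangian in Lemma 2.6 depends on extensions chosen in Lemma 2.3, so its gravitational part is not given by a closed formula. We have also classified partition functions, and have not classified finite-range Lagrangians modulo local total derivatives. Both refinements remain open here.

### Generalization

Definition 2.5 involves no sum over dynamical or Grassmann variables. Such sums can realize theories that violate the covering criterion, as in [11], and our obstruction does not exclude Hamiltonian lattice models. The second map in (3.1) gives an explicit invertible theory that these additional variables must account for.
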